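\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{algo}[lemma]{Algorithm}
\newtheorem*{Dthm}{Dehornoy's theorem}
\newcommand{\inv}{^{-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\sh}[1]{\par\bigskip\noindent{\bf #1}\par\nobreak\medskip}
\newcommand{\rk}[1]{\par\medskip\noindent{\bf #1}\quad\ignorespaces}

\begin{document}

\begin{center}{\Large\bf Short left-consistent forms for braids}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that a braid word of length $\ell$ on $n$ strings is equivalent to a
word of length at most $(2n-3)\ell$ in which the generator of lowest index
appears with only one sign. The best previous factor, due to Fromentin and
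Paris, was $n^2-n-1$. The new factor is optimal up to a universal constant:
nothing smaller than $(n-2)/2$ will do, even for very long braids. The proof
of the upper bound is elementary. It rests on a form of handle reduction which
never lengthens a word in a suitable alphabet, and which stops after a number
of steps polynomial in $n$ and $\ell$.
\end{abstract}

\noindent{\bf AMS Classification numbers}\quad Primary: 20F36, 20F60\quad
Secondary: 20F10, 57M07

\setcounter{section}{-1}
\section{Introduction}

A braid word is {\sl $\sigma$--consistent} (or $\sigma$--definite) if it is
empty, or if the generator of lowest index in it occurs with only one sign.
The standard order on the braid group $B_n$ comes from Dehornoy's theorem
\cite{D94} that every braid has such a representative. Fenn, Greene, Rolfsen,
Rourke and Wiest \cite{FGRRW} constructed one geometrically, the
left-consistent canonical form, by sliding the holes of a punctured disk.

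It is natural to ask how much length consistency costs. Write $\|\beta\|$ for
the length of a shortest word for $\beta$ in the $\sigma_i^{\pm1}$. The method
of \cite{FGRRW} gives a bound exponential in $\|\beta\|$, and so do those of
\cite{Larue,D97}. Dynnikov and Wiest \cite{DW} obtained a linear bound for a
different notion of length. For ordinary length the first linear bound,
$6(n-1)^2\|\beta\|$, is Fromentin's \cite{F}, and Fromentin and Paris
\cite{FP} lowered it to $(n^2-n-1)\|\beta\|$. In the other direction, there is
a word of length $4(n-2)$ with no $\sigma$--consistent equivalent shorter than
$n^2-n-2$; see \cite[Chapter XVI]{DDRW} and the introduction of \cite{F}. These
results leave the growth of the best factor somewhere between $n$ and $n^2$.

We prove that the growth is linear. Every $\beta\in B_n$ has a
$\sigma$--consistent representative of length at most
$$(2n-3)\,\|\beta\|.$$
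More precisely, if $\beta$ is positive in Dehornoy's order and is given by a
word with $p$ positive letters, then the representative needs at most $(n-1)p$
positive letters, however many negative ones the given word has. We also raise
the lower bound on the factor from $(n+1)/4$ to $(n-2)/2$, using arbitrarily
long braids. The representative can be computed from a given word in time
polynomial in $n$ and the length. Our time bound is weaker than the quadratic
bound, for fixed $n$, of \cite{F,FP}.

The proofs in \cite{F,FP} use normal forms in Garside monoids. We go back to
arcs in the disk, and we modify the given word rather than rebuild a word from
the braid. Several ingredients are borrowed. Our letters are among the
semicircular moves of Wiest \cite{Wiest}. Reading the sign of a braid from the
first letter of a free group word is Larue's idea \cite{Larue}. Our one
rewriting move is a variant of Dehornoy's handle reduction \cite{D97}, and is
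akin to the exchange moves on arc presentations \cite{Dyn}. Its effect on arcs
is the surgery used by Hatcher \cite{Hatcher} and by Hensel, Przytycki and Webb
\cite{HPW}, and we apply it in the manner of Whitehead's peak reduction
\cite{Wh}. The new point is that this move, which costs nothing, can be made to
remove every obstruction to rewriting the word in a single pass.

Section 1 introduces slides and describes their action on the disk. In
section 2 we bring a product of slides into {\sl taut} form, and in section 3
we rewrite taut words and deduce the main theorem. Section 4 gives the lower
bound. The algorithm and its running time are treated in an appendix, on which
the rest of the paper does not depend.

\section{Slides, spokes and rays}

Let $n\ge2$. For $i,j\in\{1,\ldots,n\}$ the {\sl slide} $[i,j]\in B_n$ is
$$[i,j]=(\sigma_1\cdots\sigma_{i-1})\inv(\sigma_1\cdots\sigma_{j-1})=
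\begin{cases}\sigma_i\sigma_{i+1}\cdots\sigma_{j-1}&\text{if }i<j,\\
1&\text{if }i=j,\\
\sigma_{i-1}\inv\sigma_{i-2}\inv\cdots\sigma_j\inv&\text{if }i>j.\end{cases}$$
It is {\sl positive}, {\sl trivial} or {\sl negative} in these three cases.
In its diagram one string travels from position $i$ to position $j$ behind the
others. Its {\sl span} is the set of integers from $i$ to $j$ inclusive.
Slides with disjoint spans commute, and $[i,j][j,k]=[i,k]$. The braid relations
also give
\begin{equation}\label{shift}
[k,m]\,[i,j]=[i+1,j+1]\,[k,m]\qquad\text{if }k\le i,j<m.
\end{equation}
A {\sl slide word} is a word whose letters are nontrivial slides. Since
$\sigma_i=[i,i+1]$ and $\sigma_i\inv=[i+1,i]$, an ordinary braid word is a
slide word.

\sh{The action on the disk}

Let $D_n$ be the closed unit disk with $n$ holes on the real axis, numbered
from the left, and with base point $*=-\sqrt{-1}$. A {\sl spoke} is an embedded
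arc from a hole to $\partial D_n\setminus\{*\}$. In an isotopy of a spoke the
outer end may move in $\partial D_n\setminus\{*\}$. The standard spoke $e_k$
runs vertically upwards from the $k$th hole. The group $\pi_1(D_n,*)$ is free
on $x_1,\ldots,x_n$, where the word of a loop is read by writing $x_k$ when it
crosses $e_k$ from left to right and $x_k\inv$ when it crosses from right to
left. We always write elements of this group as reduced words.

We let $B_n$ act {\it on the left} as the mapping class group of $D_n$, with
$\sigma_k$ the clockwise half twist of holes $k$ and $k+1$. Thus
$\sigma_k(x_k)=x_kx_{k+1}x_k\inv$ and $\sigma_k(x_{k+1})=x_k$. A nontrivial
slide $b=[i,j]$ moves the $j$th hole through the lower half of the disk into
the $i$th place. If $\eps=\pm1$ is the sign of $j-i$, then
\begin{equation}\label{action}
b(x_j)=x_i,\qquad b(x_l)=x_i^{\eps}x_{l+\eps}x_i^{-\eps},\qquad
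b(e_l)=e_{l+\eps}
\end{equation}
for all $l\ne j$ in the span, while $b$ fixes $x_l$ and $e_l$ for $l$ outside
the span.

Write a reduced word as $W=x_j^{a_0}y_1x_j^{a_1}\cdots y_rx_j^{a_r}$, where the
$y_h$ are letters other than $x_j^{\pm1}$ and the $a_h$ are integers, possibly
zero. Put $\chi_h=1$ if the index of $y_h$ is in the span of $b$ and $\chi_h=0$
otherwise, with $\chi_0=\chi_{r+1}=0$. By (\ref{action}),
\begin{equation}\label{rule}
b(W)=x_i^{a'_0}y'_1x_i^{a'_1}\cdots y'_rx_i^{a'_r},\qquad
a'_h=a_h+\eps(\chi_{h+1}-\chi_h),
\end{equation}
where $y'_h$ is $y_h$ with $\eps\chi_h$ added to its index. This word is
reduced. Indeed no $y'_h$ has index $i$, and if $y'_h$ and $y'_{h+1}$ are
mutually inverse then so are $y_h$ and $y_{h+1}$, whence $a'_h=a_h\ne0$.

Call a conjugate of one of $x_1,\ldots,x_n$ {\sl short} if it is a single
letter and {\sl long} otherwise. A short word has exponent $+1$.

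\begin{lemma}[First letter lemma]\label{first}
Let $b=[i,j]$ be a slide of sign $\eps$, and let $W$ be a conjugate of a
generator, with first letter $x_k^\eta$. Exactly one of the following holds.
\begin{itemize}
\item[\rm(a)] $k$ is not in the span of $b$. Then $b(W)$ begins with $x_k^\eta$.
\item[\rm(b)] $k$ is in the span and $x_k^\eta\ne x_j^{-\eps}$. Then $b(W)$
begins with $x_i^\eps$.
\item[\rm(c)] $\eps=-1$ and $W=x_j$. Then $b(W)=x_i$.
\item[\rm(d)] $W$ is long and begins with $x_j^{-\eps}$.
\end{itemize}
In case {\rm(a)}, $b(W)$ is short if and only if $W$ is. In cases {\rm(b)} and
{\rm(c)}, $b(W)$ is short if and only if $W=x_j$.
\end{lemma}

\begin{proof} The cases are clearly exclusive and exhaustive. Use (\ref{rule}).
In case (a) we have $a'_0=0$ and $y'_1=y_1$. In case (b) either $a_0=0$ and
$\chi_1=1$, or $\eps a_0\ge1$; both give $\eps a'_0\ge1$. For the last
assertions, a short $b(W)$ must be $x_k=b(x_k)$ in case (a), and $x_i=b(x_j)$
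in cases (b) and (c). \end{proof}

\sh{Surgery on a spoke}

A {\sl ray} is an embedded arc from $*$ to a hole. As in
\cite[section 2]{FGRRW}, a ray is {\sl reduced} with respect to a family of
disjoint spokes if it is transverse to them and there is no $D$--disk, that is,
no open disk in $D_n$ bounded by a segment of the ray and a segment of a spoke
(one corner may be a hole). We use the standard facts that every ray can be
isotoped into reduced position, and that this position is unique up to isotopy
of the whole picture. In particular the number of {\sl crossings} (interior
intersections) of a ray and a spoke in reduced position, and their order along
each arc, depend only on the two isotopy classes.

Suppose that a ray $c$ ends at the $m$th hole and is reduced with respect to
$e_1,\ldots,e_n$, and that its crossings spell the word $U$. Then $Ux_mU\inv$ is
reduced. It represents a thin loop around $c$, and we call it the {\sl loop
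word} of $c$. If $c_1$ is the straight ray to the first hole and
$\gamma\in B_n$, then the loop word of $\gamma(c_1)$ is $\gamma(x_1)$.

\begin{lemma}[Surgery lemma]\label{surgery}
Let $c$ be a reduced ray whose loop word is long and begins with $x_k^\eta$, and
let $P\in e_k$ be its first crossing. Put $\nu=n$ if $\eta=1$ and $\nu=1$ if
$\eta=-1$, and suppose $k\neq\nu$. Let $f$ be the spoke which follows $e_k$ from
the hole until just before $P$, and then runs back alongside $c$ to the
boundary. Then $f$ is isotopic to $[k,\nu](e_\nu)$. Moreover $c$ is reduced
with respect to $f$, and its crossings with $f$ are its crossings with $e_k$
strictly between the hole and $P$.
\end{lemma}

\begin{proof} Suppose $\eta=1$; the other case is the mirror image. The ray $c$
is embedded and meets no standard spoke before $P$. So $f$ is embedded and has
the stated crossings. A $D$--disk between $c$ and $f$ would have one side in the
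part of $f$ shared with $e_k$, and would be a $D$--disk between $c$ and $e_k$.

Cutting $D_n$ along $e_1,\ldots,e_n$ gives a disk $\Pi$. After its first part is
pushed slightly to the left of $e_k$, the spoke $f$ lies in $\Pi$. At $P$ the
$k$th hole is on the right-hand side of $c$, so $f$ ends just to the right of
$*$, on the boundary arc between $e_n$ and $*$. The spoke $[k,n](e_n)$ starts at
the $k$th hole, passes below the holes $k+1,\ldots,n$, and ends on this same
boundary arc. It too lies in the disk $\Pi$, so the two spokes are isotopic.
\end{proof}

\section{Taut form}

Let $w=b_1\cdots b_\ell$ be a slide word for a braid $\beta$. For
$0\le t\le\ell$ put
$$\gamma_t=b_1\cdots b_t,\qquad W_t=b_{t+1}\cdots b_\ell\,(x_1).$$
Thus $W_\ell=x_1$, $W_{t-1}=b_t(W_t)$ and $W_0=\beta(x_1)$. The letter $b_t$ has
{\sl type} (a), (b), (c) or (d) according to the case of lemma \ref{first} which
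applies to $b_t$ and $W_t$. We say $w$ is {\sl taut} if it has no letter of
type (d).

\begin{prop}\label{taut}
Every slide word is equivalent to a taut slide word which has no more positive
letters and no more negative letters.
\end{prop}

\begin{proof} Let $c=\beta(c_1)$, so that $W_t$ is the loop word of
$\gamma_t\inv(c)$. To the letter $b_t=[i,j]$ we attach the spoke
$f_t=\gamma_t(e_j)$. The {\sl complexity} of $w$ is the sum over $t$ of the
number of crossings of $c$ with $f_t$ in reduced position. It suffices to lower
the complexity of a word which is not taut, without increasing the number of
letters of either sign.

Let $b_t=[i,k]$ be the last letter of type (d). Then $W_t$ is long and begins
with $x_k^\eta$, where $\eta$ is the sign of $i-k$. If $k$ is outside the spans
of $b_{t+1},\ldots,b_r$, then $W_r$ is also long and begins with $x_k^\eta$, by
lemma \ref{first}(a) applied to the inverses of these slides. As $W_\ell$ is
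short, there is a first $s>t$ such that the span of $b_s$ contains $k$.

The letter $b_s$ is not of type (d), by the choice of $t$. It is not of type
(a) or (c), because $W_{s-1}$ is long and begins with $x_k^\eta$. So it is of
type (b), which forces $b_s=[k,j]$ with $j-k$ of sign $\eta$. Let $\nu$ be as in
lemma \ref{surgery}; note that $\nu\ne k$. We make the replacement
\begin{equation}\label{exchange}
[i,k]\,b_{t+1}\cdots b_{s-1}\,[k,j]\ \longrightarrow\
[i,\nu]\,b'_{t+1}\cdots b'_{s-1}\,[\nu,j],
\end{equation}
where $b'_r=[\nu,k]\,b_r\,[k,\nu]$. This does not change the braid. We call it
an {\sl exchange}.

For $t<r<s$ the span of $b_r$ lies to one side of $k$. If this is the side away
from $\nu$, then $b'_r=b_r$. Otherwise, by (\ref{shift}), $b'_r$ is $b_r$ with
$\eta$ subtracted from both indices. In both cases $b'_r$ is a slide of the same
sign as $b_r$. The old end letters have signs $-\eta$ and $\eta$. Of the new
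ones, $[i,\nu]$ is trivial or of sign $\eta$, and $[\nu,j]$ is trivial or of
sign $-\eta$. So neither count of letters goes up.

The exchange replaces $\gamma_r$ by $\gamma_r[k,\nu]$ for $t\le r<s$ and leaves
the other prefixes alone. For $t<r<s$, if $l$ and $l'$ are the second indices
of $b_r$ and $b'_r$, then $[k,\nu](e_{l'})=e_l$ by (\ref{action}). Hence $f_r$
is unchanged for every $r\ne t$. The spoke $f_t$ changes from $\gamma_t(e_k)$ to
$\gamma_t[k,\nu](e_\nu)$. By lemma \ref{surgery}, applied to $\gamma_t\inv(c)$,
it now has strictly fewer crossings with $c$. Finally we delete any trivial
letters, which only removes terms from the sum. The complexity has dropped.
\end{proof}

\rk{Example} In $B_4$ the word
$\sigma_1\sigma_2^{-2}\sigma_3^2\sigma_2^2\sigma_1\inv$ becomes taut after two
exchanges. The first replaces $\sigma_2\inv\sigma_3^2\sigma_2$ by
$\sigma_3\sigma_2^2\sigma_3\inv$, and the second replaces
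$\sigma_2\inv\sigma_3\sigma_2$ by $\sigma_3\sigma_2\sigma_3\inv$. The result is
$\sigma_1\sigma_3\sigma_2\sigma_3\inv\sigma_2\sigma_3\inv\sigma_2\sigma_1\inv$.
So a taut word need not be $\sigma$--consistent.

\section{Short left-consistent form}

A word in the generators is {\sl $\sigma_i$--positive} if it contains
$\sigma_i$, but neither $\sigma_i\inv$ nor any $\sigma_j^{\pm1}$ with $j<i$. A
braid is $\sigma_i$--positive if some such word represents it, and
{\sl $\sigma_i$--negative} if its inverse is $\sigma_i$--positive.

\begin{Dthm}[\cite{D94}; see also \cite{FGRRW}]
Every nontrivial braid is $\sigma_i$--positive or $\sigma_i$--negative for some
$i$.
\end{Dthm}

\begin{theorem}[Short left-consistent form]\label{main}
Let $\beta\in B_n$ be a $\sigma_i$--positive braid which is a product of $p$
positive and $q$ negative slides, in any order. Then $\beta$ is represented by
a slide word with at most $p$ positive and at most $p+q$ negative letters which,
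written out in the generators, is $\sigma_i$--positive.
\end{theorem}

\begin{cor}\label{length}
Let $\beta\in B_n$ be $\sigma_i$--positive and be represented by an ordinary
braid word with $p$ positive and $q$ negative letters. Then $\beta$ has a
$\sigma_i$--positive representative with at most $p$ letters $\sigma_i$, at most
$(n-i)p$ positive letters, and length at most $(2(n-i)-1)p+q$.

In particular every $\beta\in B_n$ has a $\sigma$--consistent representative of
length at most $(2n-3)\|\beta\|$.
\end{cor}

\begin{proof} Each positive slide supplied by the theorem has at most $n-i$
letters, of which at most one is $\sigma_i$. The length of a word is twice its
number of positive letters minus its exponent sum, and the exponent sum is
$p-q$. For the last statement, apply this to a shortest word for $\beta$ or for
$\beta\inv$, using Dehornoy's theorem. \end{proof}

The theorem will follow from proposition \ref{taut} and the next result.

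\begin{prop}\label{sweep}
Let $w$ be a taut slide word for $\beta$ with $p$ positive and $q$ negative
letters, and suppose that $\beta(x_1)$ begins with $x_1$. Then $\beta$ is
represented by a slide word with at most $p$ positive and at most $p+q$
negative letters, in which no negative letter has $1$ in its span.
\end{prop}

\begin{proof}[Proof of theorem \ref{main}]
Suppose first that $i=1$. Apply the letters of a $\sigma_1$--positive word to
$x_1$, from right to left. By induction each $\sigma_1$ falls under case (b) of
lemma \ref{first} and produces a long word beginning with $x_1$, while every
other letter falls under case (a). This gives Larue's observation:
\begin{equation}\label{larue}
\text{if $\beta$ is $\sigma_1$--positive, then $\beta(x_1)$ is long and begins
with $x_1$.}
\end{equation}
So propositions \ref{taut} and \ref{sweep} provide a word for $\beta$ with the
required numbers of slides and with no $\sigma_1\inv$. It contains $\sigma_1$,
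since $\beta(x_1)\ne x_1$.

If $i>1$, erase the first $i-1$ strings. This operation is well defined on
braids, and identifies the subgroup generated by $\sigma_i,\ldots,\sigma_{n-1}$
with $B_{n-i+1}$ by lowering indices. It turns $\beta$ into a
$\sigma_1$--positive braid, and each slide in the given word into a slide which
is trivial or has the same sign. Apply the case $i=1$ in $B_{n-i+1}$ and raise
the indices again. \end{proof}

\begin{proof}[Proof of proposition \ref{sweep}]
We read $w=b_1\cdots b_\ell$ from left to right, carrying one slide $[1,m]$ with
us. Let $x_{k_t}^{\eta_t}$ be the first letter of $W_t$. For $t=0$ and $t=\ell$
this letter is $x_1$.

\rk{Claim 1} For each $t$ we can write $\gamma_t=V_t\,[1,m_t]\,Z_t$, where $V_t$
and $Z_t$ are slide words and
\begin{itemize}
\item[(i)] no negative letter of $V_t$ has $1$ in its span,
\item[(ii)] every letter of $Z_t$ has its span in $\{k_t+1,\ldots,n\}$,
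\item[(iii)] $m_t\ge k_t$, and $m_t>k_t$ if $\eta_t=-1$.
\end{itemize}

Start with $V_0$ and $Z_0$ empty and $m_0=1$. Write $V,m,Z,k,\eta$ for the data
at time $t-1$, and put $b=b_t$. As $w$ is taut, there are three cases.

\smallskip
{\it Case 1: $b$ has type {\rm(a)}, with span to the right of $k$.} Replace $Z$
by $Zb$. The words $W_{t-1}$ and $W_t$ have the same first letter, so
(i)--(iii) persist.

\smallskip
{\it Case 2: $b$ has type {\rm(a)}, with span to the left of $k$, or $b$ is
negative of type {\rm(b)}.} In the second alternative, lemma \ref{first} shows
that $b=[k,j]$ with $j<k$ and that $\eta=-1$; hence $k_t\le k<m$. In both
alternatives the span of $b$ lies in $\{1,\ldots,k\}$ and in
$\{1,\ldots,m-1\}$. So $b$ commutes with $Z$, and by (\ref{shift})
$$[1,m]\,Z\,b=b^+\,[1,m]\,Z,$$
where $b^+$ is $b$ with both indices raised by one. Replace $V$ by $Vb^+$.
Condition (i) is clear. Conditions (ii) and (iii) hold because either the first
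letter is unchanged or $k_t\le k<m$.

\smallskip
{\it Case 3: $b$ is positive of type {\rm(b)}, or $b$ has type {\rm(c)}.} By
lemma \ref{first} we have $b=[k,j]=[k,1][1,j]$ for some $j$. Since $[k,1]$
commutes with $Z$,
$$[1,m]\,Z\,b=[1,m]\,[k,1]\,Z\,[1,j]=
\begin{cases}Z\,[1,j]&\text{if }m=k,\\
[k+1,2]\,[1,m]\,Z\,[1,j]&\text{if }m>k.\end{cases}$$
Append to $V$ everything to the left of $[1,j]$, omitting $[k+1,2]$ if it is
trivial. Put $m_t=j$ and let $Z_t$ be empty. Conditions (i) and (ii) are clear.
For type (b) we have $k_t\le j$, and $W_t$ does not begin with $x_j\inv$. For
type (c) we have $W_t=x_j$. This gives (iii) and proves claim 1.

\smallskip
The word $V_\ell[1,m_\ell]Z_\ell$, with the middle factor omitted if it is
trivial, represents $\beta$. By (i) and (ii), none of its negative letters has
$1$ in its span. Each of the $p+q$ steps introduces at most one negative letter.
It remains to count the positive ones.

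\rk{Claim 2} The word $V_\ell[1,m_\ell]Z_\ell$ has at most $p$ positive letters.

\smallskip
A step in case 1 or 2 introduces one letter, with the sign of $b_t$. The only
positive letter that a step in case 3 can introduce is the new middle factor
$[1,j]$. So it is enough to show that a middle factor introduced by a letter of
type (c) contributes nothing to the final word.

Let $b_t$ have type (c). Then $W_t$ is short and $m_t=k_t$. We check that these
two properties persist. A letter of type (a) preserves both, and leaves the
middle factor in place. Suppose that $W_{r-1}$ is short, that $m_{r-1}=k_{r-1}$,
and that $b_r=[k_{r-1},j]$ has type (b) or (c). Then $W_r=x_j$ by lemma
\ref{first}, and we are in case 3 because $\eta_{r-1}=1$. The old middle factor
disappears, since $m_{r-1}=k_{r-1}$, and $m_r=j=k_r$. Thus after time $t$ no
middle factor is ever transferred to $V$, and the last one is
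$[1,k_\ell]=[1,1]$, which is trivial. \end{proof}

\rk{Example} For the taut word at the end of section 2 this procedure gives
$$\sigma_3\,(\sigma_2\inv\sigma_1\sigma_2)\,\sigma_3\inv\,
(\sigma_2\inv\sigma_1\sigma_2)\,\sigma_3\inv\,(\sigma_2\inv\sigma_1\sigma_2).$$

\section{Counterexamples to a smaller factor}

The example quoted in the introduction already shows that the factor in
corollary \ref{length} has the right order. But it is one braid for each $n$,
and one might hope that long braids behave better. They do not.

\begin{theorem}\label{lower}
Let $n\ge5$ and $0<\lambda<(n-2)/2$. There are braids $\beta\in B_n$, with
$\|\beta\|$ arbitrarily large, all of whose $\sigma$--consistent representatives
are longer than $\lambda\|\beta\|$.
\end{theorem}

The idea is that one string can circle all the others in $2(n-1)$ letters,
whereas a consistent word can be forced to offset each such turn by a full
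twist, whose exponent sum is $n(n-1)$.

Let $\theta$ be the full twist, which is central. The group
$B_n/\langle\theta\rangle$ is a subgroup of finite index in the mapping class
group of the sphere with $n+1$ punctures. Let $X$ be the curve graph of this
surface and $o$ a vertex. We use three known results.
\begin{itemize}
\item[(A)] $X$ is Gromov hyperbolic, and for pseudo-Anosov $g$ the map
$i\mapsto g^io$ is a quasigeodesic \cite{MM}. A subgroup of finite index fixes
no point of $\partial X$, as it contains pseudo-Anosov classes with disjoint
pairs of fixed points (see \cite{BF}).
\item[(B)] For pseudo-Anosov $g$ and any $K$, there is $R>0$ such that only
finitely many mapping classes move both $o$ and $g^Ro$ by at most $2K$
\cite{BF}.
\item[(C)] If two curves fill the surface, with Dehn twists $T$ and $T'$, then
$T^{-m}T'$ is pseudo-Anosov for all $m\ge1$ \cite{Th}.
\end{itemize}

Let $\cP$ be the monoid of braids which can be written without $\sigma_1\inv$.
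By Dehornoy's theorem, each braid or its inverse lies in $\cP$. For any braid
$\gamma$ we have $\gamma\theta^a\in\cP$ for large $a$, since each
$\sigma_k\inv\theta$ is a positive braid. If $a<0$ then $\theta^a\notin\cP$,
for otherwise the identity would be $\sigma_1$--positive, contrary to
(\ref{larue}). We write $\ex$ for the exponent sum.

\begin{proof}[Proof of theorem \ref{lower}]
We have $\theta=\omega\theta'$, where
$\omega=\sigma_1\cdots\sigma_{n-1}\sigma_{n-1}\cdots\sigma_1$ and $\theta'$ is
the full twist on the strings $2,\ldots,n$. The braid $\theta'$ is a Dehn twist.
Fix a conjugate $\tau$ of $\theta'$ such that the two twisting curves fill, and
fix $a$ with $\tau\theta^a\in\cP$. For $m\ge1$ put
$$g=\omega^m\tau,\qquad
M=(m-a)\,n(n-1)-\ex(g).$$
Then $g\theta^{a-m}=\theta'^{-m}\tau\theta^a\in\cP$, and $g$ is pseudo-Anosov by
(C). Now $M$ differs from $(n-1)(n-2)m$ by a constant independent of $m$, and
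$\|g\|\le2(n-1)m+\|\tau\|$. So we can fix $m$, and then $\zeta\in(0,1)$, with
\begin{equation}\label{choice}
(1-\zeta)M>\lambda\|g\|.
\end{equation}
By (A) some generator $h=\sigma_l$ moves the repelling fixed point of $g$. Put
$\beta_k=g^khg^{-k}$. The quasigeodesic rays $g^{-i}o$ and $hg^{-i}o$ $(i\ge0)$
have distinct endpoints. Hence the sequence $y_0,\ldots,y_{2k+1}$ given by
$$o,\ go,\ \ldots,\ g^ko,\ g^kho,\ g^khg\inv o,\ \ldots,\ \beta_ko$$
is a quasigeodesic with constants independent of $k$. In particular
$\|\beta_k\|\to\infty$.

\rk{Claim 1} For every $L>0$ there is a finite set $F\subset B_n$ such that, for
large $k$, each word of length at most $Lk$ for $\beta_k$ has a prefix equal in
$B_n$ to $g^i\phi\,\theta^j$, with $\phi\in F$, $j\in\mathbb Z$ and
$i\ge(1-\zeta)k$.

\smallskip
This is a form of the Morse property of pseudo-Anosov axes \cite{Be}; we include
the usual argument. For a vertex $v$ let $\pi(v)$ be the index of a nearest
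$y_i$, with $\pi(o)=0$ and $\pi(\beta_ko)=2k+1$. By hyperbolicity there is $K$,
independent of $k$, such that any geodesic from $v$ to $v'$ passes within $K$ of
$y_i$ whenever $\pi(v)+K\le i\le\pi(v')-K$. Take $R$ from (B), and an integer
$r$ with $\zeta r/(2L)\ge2K+R+1$.

For large $k$ the word can be cut into at most $2Lk/r$ blocks of length at most
$r$. If a block $u$ follows the prefix $G$ and $\pi(Go)<\pi(Guo)$, consider the
real interval between these two numbers. These intervals cover the interval
from $(1-\zeta)k$ to $k$, so one of them meets it in length at least $2K+R+1$.
For that block there is an integer $i$, with $(1-\zeta)k\le i\le k-R$, such that
any geodesic from $Go$ to $Guo$ passes within $K$ of $g^io$ and of $g^{i+R}o$.

Fix one geodesic from $o$ to $uo$ for each of the finitely many possible $u$.
Then $G\inv g^i$ carries $o$ and $g^Ro$ to within $K$ of two vertices of one of
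these geodesics. By (B), only finitely many mapping classes do this for a given
pair of vertices. So $g^{-i}G$ lies in a fixed finite set modulo $\theta$, which
is claim 1.

\rk{Claim 2} If $G$ is a prefix of a $\sigma$--consistent word for $\beta_k$,
then $G\inv\theta\in\cP$.

\smallskip
If the word has no positive letter $\sigma_1$, then $G\inv\in\cP$. Otherwise it
has no $\sigma_1\inv$, so $G\inv\beta_k\in\cP$, and it suffices to show that
$\beta_k\inv\theta\in\cP$. If this fails, then $\theta\inv\beta_k\in\cP$. Write
$\beta_k=u\sigma_2u\inv$ and choose $a'$ with $u^{\pm1}\theta^{a'}\in\cP$. For
every $N>0$ we get
$$\theta^{2a'-N}=(u\inv\theta^{a'})\,(\theta\inv\beta_k)^N\,(u\theta^{a'})\,
\sigma_2^{-N}\in\cP,$$
which is false for $N>2a'$. This proves claim 2.

\smallskip
Suppose now that, for arbitrarily large $k$, some $\sigma$--consistent word for
$\beta_k$ has length at most $\lambda\|\beta_k\|\le\lambda(2k\|g\|+1)$. Let
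$G=g^i\phi\,\theta^j$ be the prefix given by claim 1, and choose $a''$ with
$F\theta^{a''}\subset\cP$. By claim 2,
$$\theta^{\,i(a-m)+a''+1-j}=(g\theta^{a-m})^i\,(\phi\,\theta^{a''})\,
(G\inv\theta)\in\cP .$$
Therefore $j\le-i(m-a)+a''+1$, and
$$\ex(G)=i\ex(g)+\ex(\phi)+j\,n(n-1)\le-(1-\zeta)kM+O(1),$$
where the error is bounded independently of $k$. The rest of the word has
exponent sum $1-\ex(G)$. So the whole word has length at least
$2(1-\zeta)kM-O(1)$. For large $k$ this contradicts (\ref{choice}).
\end{proof}

\rk{Final remarks}
(1)\quad Let $C_n$ be the least number such that every $\beta\in B_n$ has a
$\sigma$--consistent representative of length at most $C_n\|\beta\|$. We have
shown that
$$\tfrac12(n-2)\le C_n\le2n-3,$$
the lower bound being trivial for $n\le4$. We have not determined $C_n$ exactly.
The upper bound is not attained for $n=3$, since $C_3=1$ by
\cite[section 5]{FGRRW}.

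(2)\quad Our construction involves no choices, but its output depends on the
input word. Starting from the lexicographically first shortest word gives a
computable canonical form of length at most $(2n-3)\|\beta\|$. We make no claim
that this canonical form can be found quickly.

\appendix
\section{Appendix: Counting exchanges}

The words $W_t$ can be exponentially long, but there is no need to compute
them. By lemma \ref{first}, the type of $b_t$ is determined by $b_t$, the first
letter of $W_t$, and whether $W_t$ is short. Unless the type is (d), these data
determine the same data for $W_{t-1}$. So one scan from the right either finds
the last letter of type (d), or shows that the word is taut. In the second case
it also tells us the first letter of $W_0$ and whether $W_0$ is short.

\begin{algo}[To put a braid word into short left-consistent form]\label{alg}
Scan and perform the exchange {\rm(\ref{exchange})} until the word is taut. Then:
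\begin{itemize}
\item[\rm(1)] If $W_0=x_1$, erase the first string, run the algorithm in
$B_{n-1}$, and raise the indices of the output by one. (In $B_1$ return the
empty word.)
\item[\rm(2)] If $W_0$ is long and begins with $x_1$, return the word given by
proposition \ref{sweep}.
\item[\rm(3)] Otherwise run the algorithm on the inverse word and invert the
output.
\end{itemize}
\end{algo}

By Dehornoy's theorem and (\ref{larue}), in case (1) the braid can be written
without $\sigma_1^{\pm1}$. In case (3) it is $\sigma_1$--negative, so its
inverse falls under case (2). The counts of sections 2 and 3 show that an
ordinary word of length $\ell$ is turned into an equivalent $\sigma$--consistent
word of length at most $(2n-3)\ell$.

\begin{theorem}\label{time}
A slide word with $\ell$ letters becomes taut after $O(n\ell^3)$ exchanges.
Hence algorithm \ref{alg} takes $O(n^2\ell^4)$ operations on integers of size
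$O(n+\ell)$. The implied constants are absolute.
\end{theorem}

Let $c$ be a ray which is reduced with respect to $e_1,\ldots,e_n$. A crossing
on $e_k$ is a {\sl record} if it is nearer to the hole than all crossings on
$e_k$ which precede it along $c$.

\begin{lemma}\label{records}
Let $d\ge1$. Suppose that the crossing word $U=u_1\cdots u_N$ of $c$ is nonempty
and contains no $(d+1)$st power of a nonempty word. Then each $e_k$ carries at
most $60nd(1+\log_2N)+2$ records.
\end{lemma}

The proof charges records to first occurrences of subwords, one dyadic scale at
a time. This technique comes from the combinatorics of words; compare
\cite{KKNPS,KK}.

\begin{proof} Extend $U$ to the right by infinitely many blanks. As in lemma
\ref{surgery}, cut along the standard spokes to get a disk $\Pi$, whose boundary
contains the $2n$ {\sl sides} of the spokes. The ray falls into disjoint
segments, none of which has both ends in the interior of one side. Two segments
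joining the same pair of sides cut off a rectangle, and any segment starting
between them joins the same pair of sides too.

\rk{Claim 1} For $K\ge1$, at most $10nK$ different subwords of length $K$ start
at the positions $1,\ldots,N$.

\smallskip
Each crossing leaves a mark on both sides of its spoke. From a mark, follow $c$
into $\Pi$ and list the sides at which the first $K$ segments arrive, writing
blanks once an end of $c$ is reached. Each subword to be counted is determined
by the side and the list of a suitable mark. So their number is at most $2n$
plus the number of pairs of adjacent marks on a side with different lists.

Call a pair of adjacent marks {\sl parallel} if its two segments arrive at the
same side. They then arrive at adjacent marks, and passing through the spoke
gives a new adjacent pair, from which the old pair can be recovered. A pair with
different lists reaches a non-parallel pair in fewer than $K$ such steps.

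Group the segments into families according to the pair of sides they join, with
the first and last segments as two further families. An outerplanar graph on
$2n$ vertices has at most $4n-3$ edges, so there are fewer than $4n$ families.
Each occupies at most two runs of consecutive marks. Hence there are at most
$8n$ non-parallel pairs, and at most $8nK$ pairs with different lists. Claim 1
follows.

\smallskip
Fix a letter $y=x_k^{\pm1}$. Call $s$ a {\sl $y$--record} if $u_s=y$ and the
$s$th crossing is nearer to the hole than all earlier crossings labelled $y$.
Every record on $e_k$ is a $y$--record for one of the two choices of $y$. Let
$s<s'$ be consecutive $y$--records, and let $\rho$ be the length of the longest
common prefix of the words starting at $s$ and at $s'$. Then $1\le\rho\le N$.
The subword $u_s\cdots u_{s'+\rho-1}$ of $U$ has period $s'-s$, so
\begin{equation}\label{gap}
s'-s>\rho/d.
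\end{equation}

\rk{Claim 2} The subword of length $\rho+1$ starting at $s'$ starts at no
earlier position.

\smallskip
Suppose it starts at $r<s'$. Then $r\ne s$, and the subword contains no blank,
since the place of the first blank determines the starting position. As $s$ and
$s'$ are consecutive $y$--records, crossing $s$ lies between crossings $s'$ and
$r$ on $e_k$. The $\rho$ segments following crossing $s'$ bound successive
rectangles with the $\rho$ segments following crossing $r$. The segments
following crossing $s$ are trapped in these rectangles. Therefore
$u_{s+\rho}=u_{s'+\rho}$, contrary to the definition of $\rho$. This proves
claim 2.

\smallskip
Let $T$ be a power of $2$, and consider the pairs $s<s'$ with $T\le\rho<2T$.
Assign to such a pair the integers $r$ with $s'-T/d<r\le s'$. There are at least
$T/d$ of them. By (\ref{gap}) they exceed $s$, so different pairs receive
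disjoint sets. The subword of length $3T$ starting at such an $r$ contains the
subword of claim 2, and so it too starts at no earlier position. All these
subwords are therefore different. By claim 1 there are at most $30nd$ pairs for
each $T$. Summing over $T\le N$ and the two choices of $y$ gives the lemma.
\end{proof}

\begin{proof}[Proof of theorem \ref{time}]
Consider the words $W_t$ of the initial slide word. By (\ref{action}) they have
length at most $3^\ell$. We show that they contain no $(\ell+2)$nd power.

Suppose that a reduced word $W$ contains $v^a$, with $v$ nonempty and $a\ge2$,
and let $b=[i,j]$ be a slide. If $v$ is a power of $x_j$, then $b(W)$ contains
$x_i^{\pm(a-1)}$, since $|a'_h-a_h|\le1$ in (\ref{rule}). Otherwise $W$ contains
$v_1^{a-1}y$, where $v_1$ is a cyclic permutation of $v$ beginning with a letter
$y\ne x_j^{\pm1}$, and (\ref{rule}) rewrites these $a-1$ copies of $v_1$ in the
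same way. In both cases $b(W)$ contains an $(a-1)$st power of a nonempty word.
Since at most $\ell$ slides take $W_t$ to $x_1$, which contains no square, the
assertion follows.

Now apply lemma \ref{records} to $\gamma_t\inv(c)$ with $d=\ell+1$. It shows
that $c=\beta(c_1)$ has $O(n\ell^2)$ records on each of the initial spokes
$f_t$. By the proof of proposition \ref{taut}, an exchange alters just one of
the attached spokes, by surgery at its first crossing with $c$, and may then
discard some spokes. By lemma \ref{surgery} and the uniqueness of reduced
position, successive surgeries on one spoke take place at successive records of
the initial spoke. So there are $O(n\ell^3)$ exchanges altogether.

A scan, an exchange, the erasure of a string, and the pass of proposition
\ref{sweep} each take $O(\ell)$ operations. The algorithm makes a word taut at
most $n$ times, and writing out the answer takes $O(n\ell)$ operations.
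\end{proof}

\end{document}
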